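\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\ol{\overline}
\newcommand\olG{\ol G}
\newcommand\vG{\vec G}
\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\eps{\epsilon}
\newcommand\om{\omega}
\newcommand\pd{\partial}

\begin{document}

\title[Strict inequalities for connective constants]
{A short proof of the strict inequalities\\ for connective constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grimmett and Li proved that the connective constant of a vertex-transitive
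graph falls strictly on passing to the quotient by a normal subgroup (subject to a
minor condition), and rises strictly when a suitably periodic family of edges is
added. We give short proofs of both theorems in their full generality. The main
tool is a single lemma about detours, proved by induction from two bounds on a
generating function. The proofs give a little more. The added edges need only be
relatively dense, and a group that acts freely need not be normal, provided the
quotient is vertex-transitive.
\end{abstract}

\keywords{Self-avoiding walk, connective constant, vertex-transitive graph,
quotient graph, Cayley graph}
\subjclass[2020]{05C30, 82B20, 60K35}

\maketitle

\section{Introduction}\label{sec:intro}

A walk on a graph is \emph{self-avoiding} if its vertices are distinct. Such
walks (SAWs, for short) are a standard model for polymer chains, see \cite{ms}.
On a quasi-transitive graph $G$, the number of $n$-step SAWs from a given vertex
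is $\mu^{n+o(n)}$, where $\mu=\mu(G)$ is the \emph{connective constant}. Its value
can rarely be computed, and one asks instead how it responds to a change of graph.
It is easy to see that $\mu$ cannot rise on passing to a quotient, and cannot fall
when edges are added. Grimmett and Li \cite{GL} gave conditions under which these
inequalities are strict. Our aim is to prove their two main theorems by a much
shorter route.

Stated informally, for an infinite vertex-transitive graph $G$, the theorems are
these.

\begin{enumerate}
\item[1.] (Theorem \ref{thm:quot}) If $\cA$ is a non-trivial normal subgroup of a
transitive group of automorphisms, then $\mu(G/\cA)<\mu(G)$, subject to an extra
condition in one case.
\item[2.] (Theorem \ref{thm:add}) If $\olG$ is obtained by adding a family of edges
that is invariant under a large enough group, then $\mu(G)<\mu(\olG)$.
\end{enumerate}

\noindent
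Their consequences for Cayley graphs are recalled in Section \ref{sec:cayley}.
The new proofs yield two extensions.

\begin{enumerate}
\item[3.] (Theorem \ref{thm:dense}) The added edges need have no symmetry. It is
enough that every ball of some fixed radius contains one.
\item[4.] (Theorem \ref{thm:free}) For a group acting freely, normality may be
replaced by vertex-transitivity of the quotient. This answers a question in
\cite[Sect.\ 3.6]{GL}.
\end{enumerate}

The proofs in \cite{GL} are modelled on Kesten's proof of the pattern theorem
\cite{Kesten}, \cite[Sect.\ 7.2]{ms}. A large-deviation estimate supplies many
time-windows of fixed length in which a walk may be modified, a well separated
family of windows is extracted, and binomial counts are compared. This scheme is
run twice for quotients. It is run three times for added edges, following an
iterative deletion of classes of edges.

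We retain two of Kesten's ideas. If no ball is visited more than $k$ times, then
a ball that has received $k$ visits receives no others; and a walk may be rerouted
between its first and last visits to a small set. From \cite{GL} we retain the
idea of rerouting along a cycle, winding once around it in the case of a quotient.
The counting is different. We argue by induction on $k$, and cut the walk each
time the current piece has made $k$ visits to some ball. The induction hypothesis
says that the possible pieces have finite total weight, so that a part of a piece
may be erased at bounded cost \emph{whatever its length}. The cutting rule also
keeps the modifications apart. Thus no windows, large deviations, or selection of
a separated family are required, and the count is made only once, in Lemma
\ref{lem:detour}. Theorem \ref{thm:quot} then follows in a few lines. So does
Theorem \ref{thm:dense} for a graph without cut-vertices, while a graph with
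cut-vertices is treated by direct concatenation of walks.

There is another proof of the pattern theorem, due to Hammersley and based on the
renewal structure of bridges. Grimmett \cite{G26} has recently extended it to
transitive graphs possessing a height function. Not all transitive graphs have
one, and we make no use of bridges. For percolation, the corresponding strict
inequalities are due to Aizenman and Grimmett \cite{AG} for enhancements, and to
Martineau and Severo \cite{MaS} for quotients, the latter in answer to a question
of Benjamini and Schramm \cite{BS}. The setting of Lemma \ref{lem:detour} is a
version of the weak lifting property of \cite{MaS}.

Notation is fixed in Section \ref{sec:notation}, and the results are stated in
Sections \ref{sec:results} and \ref{sec:cayley}. The detour lemma is proved in
Section \ref{sec:detour}, and is applied to quotients in Section
\ref{sec:quot-proof} and to added edges in Section \ref{sec:add-proof}. The proofs
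use no result of \cite{GL}.

\section{Notation and definitions}\label{sec:notation}

All graphs are connected and have bounded degrees. Undirected graphs are infinite
and loopless, but may have parallel edges. Directed graphs may be finite, and may
have loops and parallel edges. We assume of a directed graph that, if there is an
edge from $u$ to $v$, then there is one from $v$ to $u$. In either case, the
graph-distance $d$ is a metric, and we write $B_r(v)=\{u:d(u,v)\le r\}$. The set
of neighbours of $v$ is denoted $\pd v$. A group of automorphisms acts
\emph{transitively} if it has one orbit on the vertex-set,
\emph{quasi-transitively} if it has finitely many, and \emph{freely} if no element
other than the identity fixes a vertex.

A walk $\pi$ of length $|\pi|=n$ has vertices $\pi_0,\dots,\pi_n$ and $n$
\emph{steps}, each along a specified edge. Its subwalk from time $a$ to time $b$
is written $\pi[a,b]$. For $x>0$, the \emph{$x$-weight} of a set of walks is the
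sum of $x^{|\pi|}$ over its members.

Let $\sigma_n(v)$ be the number of $n$-step SAWs from $v$ on a graph $G$, and let
$\sigma_n=\sup_v\sigma_n(v)$. Since $\sigma_{m+n}\le\sigma_m\sigma_n$, the limit
\begin{equation}\label{eq:mu}
\mu(G)=\lim_{n\to\infty}\sigma_n^{1/n}
\end{equation}
exists, and
\begin{equation}\label{eq:sub}
\sigma_n\ge\mu(G)^n,\qquad n\ge0.
\end{equation}
The series $\chi_G(x)=\sum_n\sigma_nx^n$ has radius of convergence $1/\mu(G)$, and
$\mu(G)\ge1$ if $G$ is infinite. Hammersley \cite{Ham} proved that
$\sigma_n(v)^{1/n}\to\mu(G)$ for every $v$ when $G$ is quasi-transitive, so that
\eqref{eq:mu} agrees with the definition used in \cite{GL}.

\section{Strict inequalities for vertex-transitive graphs}\label{sec:results}

Henceforth, $G=(V,E)$ is an infinite, connected, locally finite, simple graph, and
$\Gamma$ is a subgroup of $\Aut(G)$ that acts transitively.

\subsection{Quasi-transitive augmentation}

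Let $\olG=(V,\ol E)$ be an undirected graph with $E\subsetneq\ol E$. The edges of
$\ol E\setminus E$ are called \emph{new}, and they may be parallel to edges of
$E$. Following \cite{GL}, a subgroup $\cA$ of $\Gamma$ has the \emph{finite coset
property} if there exist $\rho\in V$ and $\nu_0,\dots,\nu_s\in\Gamma$, with $\nu_0$
the identity, such that the sets $\nu_i\cA\rho$ partition $V$.

\begin{theorem}[{\cite[Thm 3.2]{GL}}]\label{thm:add}
If some subgroup $\cA$ of $\Gamma$ with the finite coset property is contained in
$\Aut(\olG)$, then $\mu(G)<\mu(\olG)$.
\end{theorem}

\subsection{Quotient graphs}

Let $\cA$ be a non-trivial subgroup of $\Gamma$, and write $\ol v=\cA v$ for the
orbit of $v$. The vertices of the directed quotient $\vG=G/\cA$ are the orbits,
and there are $|\pd v\cap\ol w|$ edges from $\ol v$ to $\ol w$. This number does not
depend on the representative $v$, since $\cA$ acts by automorphisms and preserves
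$\ol w$. Let
\begin{equation}\label{eq:type}
\ell=\min\{d(v,w): v\ne w,\ \ol v=\ol w\}.
\end{equation}
The \emph{type} of $\cA$ is $\min\{\ell,3\}$. If $\cA$ is normal in $\Gamma$, then
$\Gamma$ permutes the orbits transitively, and the minimum in \eqref{eq:type} is
attained at every $v$.

\begin{theorem}[{\cite[Thm 3.8]{GL}}]\label{thm:quot}
Let $\cA$ be a non-trivial normal subgroup of $\Gamma$. If its type is $2$, assume
in addition that one of the following holds.
\begin{enumerate}
\item[(i)] There is a SAW $(v,w,v')$ on $G$ with $\ol v=\ol{v'}$ and
$|\pd v\cap\ol w|\ge2$.
\item[(ii)] There are a SAW $(w_0,\dots,w_l)$ on $G$ and $\beta\in\cA$ such that
$\ol w_0,\dots,\ol w_{l-1}$ are distinct, $w_l=\beta w_0$, and $\beta w_i\ne w_i$
for every $i$.
\end{enumerate}
Then $\mu(\vG)<\mu(G)$.
\end{theorem}

Some extra assumption is needed for type $2$, see \cite[Example 3.9]{GL}.

\subsection{Two further results}

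Theorem \ref{thm:add} will be deduced from the following, in which balls are those
of $G$.

\begin{theorem}\label{thm:dense}
Suppose there exists $R$ such that every ball $B_R(v)$ contains both endvertices
of some new edge. Then $\mu(G)<\mu(\olG)$.
\end{theorem}

It is asked in \cite[Sect.\ 3.2]{GL} whether quasi-transitivity of $\olG$ is enough
for strict inequality. Theorem \ref{thm:dense} shows that it is whenever one group
acts quasi-transitively on both graphs. We do not treat the general case.

The next result is \cite[Thm 3.12]{GL} without its hypothesis on the lengths of
cycles.

\begin{theorem}\label{thm:free}
Let $\cA$ be a non-trivial subgroup of $\Gamma$, not necessarily normal. If $\cA$
acts freely and $\vG$ is vertex-transitive, then $\mu(\vG)<\mu(G)$.
\end{theorem}

\section{Strict inequalities for Cayley graphs}\label{sec:cayley}

Let $G$ be the simple Cayley graph of an infinite group $\cG$ with respect to a
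finite symmetric generating set. The group acts freely and transitively on $G$ by
left multiplication. The following are Corollaries 4.1 and 4.3 of \cite{GL}.

\begin{corollary}
Adding a relator that is non-trivial in $\cG$ strictly decreases the connective
constant.
\end{corollary}

\begin{proof}
Let $\cN$ be the normal closure of the relator. By Theorem \ref{thm:free},
$\mu(G/\cN)<\mu(G)$. The simple Cayley graph of $\cG/\cN$ is obtained from $G/\cN$
by discarding loops and multiplicities, and this does not increase the number of
SAWs.
\end{proof}

\begin{corollary}
Adding a further non-identity element and its inverse to the generating set
strictly increases the connective constant.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:add} with $\cA=\Gamma=\cG$.
\end{proof}

\section{The detour lemma}\label{sec:detour}

No symmetry is assumed in this section. Let $G'$ be an undirected graph, $H$ a
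directed graph, and $\phi$ a map from the vertices of $G'$ onto those of $H$. For
each vertex $v$ of $G'$, suppose given an injection from the edges of $H$ leaving
$\phi(v)$ to the edges of $G'$ incident to $v$, under which an edge with head $u$
is sent to an edge joining $v$ to a vertex of $\phi^{-1}(u)$.

By applying these injections one step at a time, we \emph{lift} a walk $\pi$ of
$H$ to a walk of $G'$ from any prescribed vertex of $\phi^{-1}(\pi_0)$. A walk is
determined by any of its lifts, and a lift of a SAW is a SAW. Call a walk on $G'$
\emph{plain} if it is a lift of a SAW of $H$. Walks of length $0$ are plain, and so
are subwalks of plain walks.

Fix an integer $L\ge1$. A \emph{detour} is a SAW on $G'$ that has length at most
$L$ and is not plain. Consider the following condition.

\begin{enumerate}
\item[(D)] For every SAW $\pi$ on $H$ with $|\pi|\ge1$, and every vertex $c$ of
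$\pi$, there is a set $C$ with $c\in C\subseteq B_L(c)$ and the following property.
If $\pi_a$ and $\pi_b$ are the first and last vertices of $\pi$ in $C$, then every
vertex of $\phi^{-1}(\pi_a)$ is the start of a detour that stays in $\phi^{-1}(C)$
and ends in $\phi^{-1}(\pi_b)$.
\end{enumerate}

\begin{lemma}\label{lem:detour}
If {\rm(D)} holds, then $\mu(H)<\mu(G')$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(G')\ge1$. A step of a walk on $H$ is \emph{near} the vertex $c$ if
at least one of its endvertices lies in $B_{2L}(c)$. The \emph{crowding} of a SAW
$\pi$ is the maximum, over vertices $c$ of $\pi$, of the number of steps of $\pi$
near $c$. Passing to a subwalk does not increase the crowding. Let $\cW_k$ be the
set of SAWs on $H$ with crowding at most $k$, and $\cW_k(u)$ the subset of those
starting at $u$. We prove by induction on $k$ that
\begin{equation}\label{eq:ind}
\sup_u\sum_{\pi\in\cW_k(u)}y^{|\pi|}<\infty\qquad\text{for some }y>1/\mu.
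\end{equation}
Since degrees are bounded, $\cW_k$ contains every SAW when $k$ is large, and
\eqref{eq:ind} then gives $\mu(H)\le1/y<\mu$.

The case $k=0$ is trivial, since $\cW_0$ contains only walks of length $0$. Let
$k\ge1$, and let $y$ satisfy \eqref{eq:ind} for $k-1$. Let $\cV$ be the set of SAWs
obtained by extending a member of $\cW_{k-1}$ by at most one step. This set is
closed under taking subwalks, and there exists $A\in[1,\infty)$ such that the
members of $\cV$ starting at any given vertex have $y$-weight at most $A$. Fix a
vertex $u$ of $H$, and $v\in\phi^{-1}(u)$.

\smallskip
\noindent\emph{Step 1. Cutting.}
Let $\pi\in\cW_k(u)$. Cut off its shortest initial segment with crowding $k$, and
repeat with the remaining walk for as long as possible. This expresses $\pi$ as a
concatenation
\[
\pi=\om_1\om_2\cdots\om_N\om_{N+1},\qquad N=N(\pi)\ge0,
\]
in which $\om_1,\dots,\om_N$ have crowding $k$, and $\om_{N+1}\in\cW_{k-1}$. All
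these pieces lie in $\cV$, whence
\begin{equation}\label{eq:first}
\sum_{\pi\in\cW_k(u)}y^{|\pi|}(2A)^{-N(\pi)}\le\sum_{N\ge0}A^{N+1}(2A)^{-N}=2A.
\end{equation}

\smallskip
\noindent\emph{Step 2. Inserting detours.}
For $i\le N$, choose a vertex $c_i$ of $\om_i$ such that $k$ steps of $\om_i$ are
near $c_i$. Since $\pi\in\cW_k$,
\begin{equation}\label{eq:key}
\text{every step of $\pi$ near $c_i$ belongs to $\om_i$.}
\end{equation}
For $j\ne i$, the vertex $c_j$ is an endvertex of a step of $\om_j$, and so
$d(c_i,c_j)>2L$. Let $C_i$, $a_i$, $b_i$ be given by (D) for the pair $\pi$, $c_i$.
The sets $C_i\subseteq B_L(c_i)$ are disjoint. By \eqref{eq:key}, $\pi[a_i,b_i]$ is
a subwalk of $\om_i$. Therefore $\pi[a_i,b_i]\in\cV$, and
$a_1\le b_1<a_2\le b_2<\cdots$.

For $S\subseteq\{1,\dots,N\}$, define a walk $\psi(\pi,S)$ on $G'$ as follows. Start
at $v$ and lift $\pi$ step by step, except that, on reaching time $a_i$ with
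$i\in S$, follow a detour provided by (D), and resume the lifting from time $b_i$.
This walk is self-avoiding. Indeed, the detours are self-avoiding and lie in the
disjoint sets $\phi^{-1}(C_i)$, $i\in S$, while $\phi$ maps the other vertices to
distinct vertices of $\pi$ lying outside $\bigcup_{i\in S}C_i$.

\smallskip
\noindent\emph{Step 3. Recovering the original walk.}
A \emph{parsing} of a walk $\psi$ on $G'$ is an expression of it as a concatenation
$p_0\delta_1p_1\cdots\delta_sp_s$, with $s\ge0$, of plain walks $p_j$ and detours
$\delta_j$. We claim that
\begin{equation}\label{eq:parse}
\sum_{\text{parsings of }\psi}L^{-2s}\le1.
\end{equation}
If $\psi$ is plain, its only parsing has $s=0$. Otherwise, let $t$ be least such
that $\psi[0,t]$ is not plain. In any parsing, $s\ge1$, and $p_0$ is plain while
$p_0\delta_1$ is not. Thus $\delta_1$ contains the $t$th step of $\psi$, which leaves
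at most $L^2$ possibilities for its position. What comes after $\delta_1$ is a
parsing of a shorter walk, and \eqref{eq:parse} follows by induction on $|\psi|$.

By construction, $\psi=\psi(\pi,S)$ comes with a parsing with $s=|S|$. This parsing
and the erased subwalks $\eta_1,\dots,\eta_s$ of $\pi$ determine $\pi$ and the times
$a_i$, $i\in S$, and hence they determine $S$ also. Each $\eta_j$ lies in $\cV$, and
its starting vertex is determined by the parsing. Let $1/(2\mu)\le x<1/\mu$. Since
$x<1$ and $x<y$,
\[
x^{|\pi|}=x^{|\psi|}\prod_{j=1}^sx^{|\eta_j|-|\delta_j|}
\le x^{|\psi|}\prod_{j=1}^s(2\mu)^Ly^{|\eta_j|}.
\]
Set $\eps=[(2\mu)^LAL^2]^{-1}$. Summing first over the $\eta_j$, and then over
parsings by \eqref{eq:parse}, we find for each $\psi$ that
\[
\sum_{(\pi,S):\,\psi(\pi,S)=\psi}x^{|\pi|}\eps^{|S|}\le x^{|\psi|}.
\]
Now sum over all SAWs $\psi$ from $v$, to obtain
\begin{equation}\label{eq:second}
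\sum_{\pi\in\cW_k(u)}x^{|\pi|}(1+\eps)^{N(\pi)}\le\chi_{G'}(x)<\infty.
\end{equation}

\smallskip
\noindent\emph{Step 4. Interpolation.}
Choose $\theta\in(0,1)$ such that $(1+\eps)^\theta=(2A)^{1-\theta}$. By H\"older's
inequality applied to \eqref{eq:second} and \eqref{eq:first},
\[
\sum_{\pi\in\cW_k(u)}\bigl(x^\theta y^{1-\theta}\bigr)^{|\pi|}
\le\chi_{G'}(x)^\theta(2A)^{1-\theta}.
\]
The right side does not depend on $u$. Since $y>1/\mu$, and $\theta$ does not depend
on $x$, we may take $x$ so close to $1/\mu$ that $x^\theta y^{1-\theta}>1/\mu$. This
proves \eqref{eq:ind} for $k$.
\end{proof}

\section{Proofs of Theorems \ref{thm:quot} and \ref{thm:free}}\label{sec:quot-proof}

We take $G'=G$, $H=\vG$, and $\phi(v)=\ol v$. For each vertex $v$ and orbit $\ol w$,
fix a bijection between the edges from $\ol v$ to $\ol w$ in $\vG$ and the edges from
$v$ to the set $\ol w$ in $G$. Lifting is then a bijection between walks from $\ol v$
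and walks from $v$, and a walk on $G$ is plain if and only if it visits no orbit
twice.

A \emph{spiral} of period $l\ge1$ is an infinite walk $(w_0,w_1,\dots)$ on $G$ such
that $\ol w_i=\ol w_j$ if and only if $i\equiv j\pmod l$, and $w_{i+l}\ne w_i$ for all
$i$.

\begin{lemma}\label{lem:spiral}
If, for some $l$, a spiral of period $l$ starts in every orbit, then
$\mu(\vG)<\mu(G)$.
\end{lemma}

\begin{proof}
We check (D) with $L=2l$. Given $\pi$ and $c$, take a spiral with $\ol w_0=c$, and
let $C=\{\ol w_0,\dots,\ol w_{l-1}\}$. Choose $i$ and $j$ with
\[
\ol w_i=\pi_a,\qquad\ol w_j=\pi_b,\qquad i+l\le j<i+2l.
\]
The walk $(w_i,\dots,w_j)$ is self-avoiding, since two of its vertices lie in the
same orbit only if their indices differ by exactly $l$. It is not plain, since
$\ol w_i=\ol w_{i+l}$. Its images under $\cA$ provide the required detours from all
vertices of $\ol w_i$.
\end{proof}

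\begin{proof}[Proof of Theorem \ref{thm:quot}]
Since $\cA$ is normal, $\Gamma$ maps spirals to spirals. By transitivity and Lemma
\ref{lem:spiral}, it suffices to find one spiral.

If (ii) holds, extend the given SAW by the rule $w_{i+l}=\beta w_i$. The result is a
spiral, since $\beta$ fixes no $w_i$ with $i<l$, and therefore no $\beta^qw_i$.

If $\cA$ has type $2$ and (i) holds, then $\ol v\ne\ol w$, and every vertex in either
of these orbits has at least two neighbours in the other. We may therefore walk
forever, alternating between the two orbits and never reversing a step. This is a
spiral of period $2$.

If $\cA$ has type $1$ or $3$, we show that (ii) holds. Let $(w_0,\dots,w_\ell)$ be a
shortest path between a pair of vertices attaining the minimum in \eqref{eq:type},
and let $\beta\in\cA$ satisfy $\beta w_0=w_\ell$. By minimality,
$\ol w_0,\dots,\ol w_{\ell-1}$ are distinct. If $\ell=1$, then $\beta$ moves $w_0$,
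and hence it moves $w_1=\beta w_0$ also. If $\ell\ge3$, then $\beta$ fixes no vertex
at all. Otherwise, by connectedness, some fixed vertex would have a neighbour $z$
that is not fixed, giving $0<d(z,\beta z)\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
The number of $n$-step walks on $G$ from $v$ to $\ol v\setminus\{v\}$ equals the
number of closed $n$-step walks from $\ol v$ on $\vG$, minus the number of closed
$n$-step walks from $v$ on $G$. Both graphs are vertex-transitive, so this
difference does not depend on $v$. The minimum in \eqref{eq:type} is therefore
attained at every $v$. (Compare the `tame fibres' of \cite{MaS}.) Since $\cA$ acts
freely, a shortest path from $v$ to $\ol v\setminus\{v\}$ satisfies (ii), and it
extends as above to a spiral of period $\ell$. Now apply Lemma \ref{lem:spiral}.
\end{proof}

\section{Proofs of Theorems \ref{thm:add} and \ref{thm:dense}}\label{sec:add-proof}

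In this section, distances, balls, and connectedness refer to $G$, and
$\mu=\mu(G)$. A \emph{cut-vertex} is a vertex whose removal disconnects $G$. By
transitivity, either every vertex is a cut-vertex or none is.

\subsection{Graphs without cut-vertices}

We use the following case of Menger's theorem, which is valid for infinite graphs
(see \cite[Prop.\ 8.4.1]{Diestel}). In a connected graph without cut-vertices, any
two sets of two vertices are joined by two vertex-disjoint paths, possibly of
length $0$.

\begin{proof}[Proof of Theorem \ref{thm:dense} when $G$ has no cut-vertex]
Take $G'=\olG$, let $H$ be $G$ with each edge directed both ways, and let $\phi$ be
the identity. Each edge lifts to itself, so that the plain walks are the SAWs of
$G$.

Let $e$ be an edge of $G$ incident to a vertex $c$, and let $f$ be a new edge with
endvertices $u,v\in B_R(c)$. Two disjoint paths of $G$ join the endvertices of $e$
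to $\{u,v\}$. Together with $e$ and $f$, they form a cycle whose only new edge is
$f$. There are only finitely many quadruples $(c,e,u,v)$ up to automorphisms of $G$,
so the cycle may be chosen with length at most some constant $L$.

Given $\pi$ and $c$ as in (D), let $e$ be the edge of a step of $\pi$ incident to
$c$, and let $C\subseteq B_L(c)$ be the vertex-set of the above cycle. Since $C$
contains both endvertices of $e$, we have $\pi_a\ne\pi_b$. Of the two arcs of the
cycle from $\pi_a$ to $\pi_b$, the one containing $f$ is a detour. Thus (D) holds,
and Lemma \ref{lem:detour} applies.
\end{proof}

\subsection{Graphs with cut-vertices}

Suppose now that every vertex is a cut-vertex. A \emph{branch} with \emph{root} $z$
is a component of $G-z$. A SAW \emph{runs into} the branch $T$ if it has at least
one step, it starts at the root of $T$, and its other vertices lie in $T$. Let
$Z_T(x)$ be the $x$-weight of the SAWs of $G$ that run into $T$. We shall use the
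following observation.

\begin{enumerate}
\item[($*$)] If $P$ is a connected set containing the root $z$ of $T$, and
$v\in T\setminus P$, then some branch $T'\subseteq T$ with root $v$ is disjoint from
$P$.
\end{enumerate}

\noindent
Indeed, $P$ lies in a single branch with root $v$. If $T'$ is any other, then
$T'\cup\{v\}$ is connected and avoids $z$, and hence it lies in $T$.

Given a branch $T_0$ with root $z_0$, let $z_{i+1}$ be a neighbour of $z_i$ in
$T_i$, and let $T_{i+1}\subseteq T_i$ be a branch with root $z_{i+1}$, as provided by
($*$) with $P=\{z_i\}$. For $i<h<j$, we have $z_i\notin T_h$ and $z_j\in T_h$, so
every path from $z_i$ to $z_j$ passes through $z_h$. Therefore,
\begin{equation}\label{eq:ray}
d(z_i,z_j)=|i-j|,\qquad B_n(z_{n+1})\subseteq T_0.
\end{equation}

The proof of the next lemma uses a device of Grimmett, Holroyd, and Peres
\cite[Sect.\ 5]{GHP}, namely to split a walk at its extreme intersection with a
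geodesic.

\begin{lemma}\label{lem:branch}
For every branch $T$, we have $Z_T(1/\mu)=\infty$.
\end{lemma}

\begin{proof}
Let $x=1/\mu$, suppose $Z_T(x)<\infty$, and construct $z_i$, $T_i$ from $T_0=T$. By
prefixing the path $(z_0,\dots,z_i)$, we see that
$Z_{T_i}(x)\le x^{-i}Z_T(x)<\infty$. Let $M_r$ be the $x$-weight of the SAWs from a
given vertex $o$ that run into some branch $T'$ with $Z_{T'}(x)<\infty$, and end at
distance $r$ from $o$. By transitivity, $M_r$ does not depend on $o$. Since $o$ is
the root of only finitely many branches, $M:=\sum_rM_r<\infty$.

Let $\pi$ be a SAW from $z_{n+1}$ with $|\pi|\le n$, and let $i\in\{0,\dots,n\}$ be
least such that $\pi$ visits $z_{i+1}$. Then $\pi$ avoids $z_i$ (by \eqref{eq:ray},
if $i=0$), and so it lies in $T_i$. Split $\pi$ into two walks starting at
$z_{i+1}$, and prefix to each the step from $z_i$. We obtain two SAWs running into
$T_i$, one of which ends at $z_{n+1}$, at distance $n+1-i$ from $z_i$. These two
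walks determine $\pi$. Hence, by \eqref{eq:sub},
\[
(n+1)x^2\le x^2\sum_{j=0}^n\sigma_jx^j\le\sum_{i=0}^nM_{n+1-i}M\le M^2,
\]
which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense} when $G$ has cut-vertices]
Let $\cR_T$ be the set of SAWs of $\olG$ that run into the branch $T$, and whose last
step, but no other, is along a new edge. Let $L=2R+2$.

Any SAW $\om$ of $G$ that runs into $T$ may be extended, by at most $L$ steps, to a
member of $\cR_T$. To see this, use ($*$) to find a branch $T'\subseteq T$ that is
disjoint from $\om$ and is rooted at its last vertex $z'$. By \eqref{eq:ray}, $T'$
contains a ball of radius $R$ centred at distance $R+1$ from $z'$. This ball contains
the endvertices $u$, $v$ of a new edge, labelled so that $d(z',u)\le d(z',v)$. A
shortest path from $z'$ to $u$ lies in $T'\cup\{z'\}$ and avoids $v$. We append this
path to $\om$, followed by the new edge.

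Each member of $\cR_T$ arises in this way from at most $L$ walks $\om$. Thus, for
$x\le1$, the $x$-weight of $\cR_T$ is at least $x^LZ_T(x)/L$. There are only finitely
many branches up to automorphisms of $G$. By Lemma \ref{lem:branch} and monotone
convergence, we may therefore fix $x<1/\mu$ such that every $\cR_T$ has $x$-weight at
least $1$.

Let $\ol Z_T$ be the $x$-weight of all SAWs of $\olG$ that run into $T$, and let
$m=\inf_T\ol Z_T$. For $\eta\in\cR_T$, the vertices other than the last form a
connected set. By ($*$), there is a branch $T'\subseteq T$ that is disjoint from
$\eta$ and is rooted at its last vertex. We may either stop at the end of $\eta$, or
continue along any SAW of $\olG$ that runs into $T'$. The resulting SAW runs into
$T$, and it determines $\eta$, which ends with its first new edge. Hence
$\ol Z_T\ge1+m$ for every $T$, and so $m=\infty$. It follows that
$\chi_{\olG}(x)=\infty$, whence $\mu(\olG)\ge1/x>\mu$.
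\end{proof}

\subsection{The finite coset property}

It remains to deduce Theorem \ref{thm:add}. The argument is a metric analogue of
B.\ H.\ Neumann's lemma on finite coverings of a group by cosets \cite{Neumann}.

\begin{proof}[Proof of Theorem \ref{thm:add}]
Let $U=\cA\rho$, so that $V=\bigcup_{i=0}^s\nu_iU$. We claim that
$D:=\sup_vd(v,U)$ is finite.

Suppose not. For each $r\ge0$, choose $w$ such that $B_r(w)$ is disjoint from $U$,
and set $g(r)=2r+d(\rho,w)$. Every ball $B_{g(r)}(v)$ contains a ball of radius $r$
disjoint from $U$. Indeed, either $B_r(v)$ is such a ball, or it contains
$\alpha\rho$ for some $\alpha\in\cA$, in which case $B_r(\alpha w)$ will do. The same
holds with $\nu_iU$ in place of $U$, since $\nu_i$ is an automorphism. Start with a
ball whose radius is the iterate $g^{s+1}(0)$, and pass to nested balls of radii
$g^s(0),\dots,g(0),0$ that avoid $\nu_0U,\dots,\nu_sU$ in turn. The last ball is a
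vertex lying in no $\nu_iU$, a contradiction.

Thus $D<\infty$, and in particular $\cA$ acts quasi-transitively on both $G$ and
$\olG$. Let $u$, $v$ be joined by a new edge. Since $\cA$ preserves both graphs,
$\alpha u$ and $\alpha v$ are joined by a new edge for every $\alpha\in\cA$. The
hypothesis of Theorem \ref{thm:dense} therefore holds with
$R=D+\max\{d(\rho,u),d(\rho,v)\}$.
\end{proof}

\end{document}
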